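\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Covariant operations]{$GL(n)$ covariant operations between convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A20; Secondary 52A30, 52A40}

\begin{abstract}
All continuous $GL(n)$ covariant operations between arbitrary compact convex sets in $\RR^n$, $n\geq2$, are determined. This answers a question left open by Gardner, Hug and Weil. As applications, the associative extensions of $L_p$ addition and the operations with polynomial volume are classified.
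\end{abstract}
\maketitle

\section{Introduction}

Minkowski addition is the operation on which the Brunn--Minkowski theory rests. Replacing it by Firey's $L_p$ addition \cite{Firey} or by Orlicz addition \cite{GHW2} leads to the main extensions of that theory, cf.\ \cite{Schneider}. These additions are continuous and commute with linear maps. So do basic constructions involving a single body, such as the difference body and the convex hull with the origin.

Gardner, Hug and Weil \cite{GHW} showed how much follows from these two properties. Between origin-symmetric sets they characterize Protasov's $M$-additions \cite{Protasov}, and the only nontrivial associative ones are the $L_p$ additions. For arbitrary sets, they proved that Minkowski addition is the only such operation having $\{0\}$ as its identity. In general, however, they obtained only a necessary condition, Theorem \ref{thm:GHW} below.

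In this article the classification is carried out for arbitrary compact convex sets and any number of arguments. No symmetry, monotonicity or valuation property is assumed.

Throughout, $n\geq 2$. We write $\calK^n$ for the set of convex bodies (nonempty compact convex sets) in $\RR^n$ with the Hausdorff metric, and $\calK^n_0$ for the subset of those which contain the origin. The support function of $K$ is $h(K,u)=\sup\{\langle x,u\rangle:x\in K\}$, and $K_o=\conv(\{0\}\cup K)$.

\begin{definition}
Let $\calS$ be $\calK^n$ or $\calK_0^n$ and let $m\geq1$. An \emph{operation} on $\calS$ is a map $\Phi:\calS^m\to\calK^n$. It is called $GL(n)$ \emph{covariant} if
$$\Phi(\phi K_1,\dots,\phi K_m)=\phi\,\Phi(K_1,\dots,K_m)$$
for all $\phi\in GL(n)$ and $K_1,\dots,K_m\in\calS$. If $m=2$, we write $K*L$ for $\Phi(K,L)$.
\end{definition}

We refer to \cite{Mesikepp} for the theory of $M$-addition, to \cite{MR} for other characterizations of additions, and to \cite{AS} for characterizations of the difference body among covariant operators. The starting point of this article is the following result from \cite{GHW}.

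\begin{theorem}\label{thm:GHW}
If $*$ is a continuous $GL(n)$ covariant operation on $\calK^n$, then there is a nonempty closed convex set $M\subset\RR^4$ such that
\begin{equation}\label{eq:GHW}
h(K*L,u)=h\bigl(M,(h(K,u),h(K,-u),h(L,u),h(L,-u))\bigr)
\end{equation}
for all $K,L\in\calK^n$ and $u\in\RR^n$.
\end{theorem}

For most sets $M$ the right-hand side of \eqref{eq:GHW} is not a support function. Which sets occur, and hence which operations exist, was left open in \cite{GHW}; see also \cite{BS}. For operators with one argument which are in addition Minkowski valuations, the answer was found by Ludwig \cite{Ludwig} on $\calK^n_0$ and by Wannerer \cite{Wannerer} on $\calK^n$. On $\calK^n$ these are the maps
\begin{equation}\label{eq:Wannerer}
K\mapsto a_1K+a_2(-K)+a_3K_o+a_4(-K_o),\qquad a_1,\dots,a_4\geq0.
\end{equation}

Our main result says that every operation is a union of Minkowski combinations of its arguments and their reflections.

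\begin{theorem}\label{thm:main}
Let $\calS$ be $\calK^n$ or $\calK^n_0$. An operation $\Phi:\calS^m\to\calK^n$ is continuous and $GL(n)$ covariant if and only if there is a nonempty compact convex set $M\subset[0,\infty)^{2m}$ such that
\begin{equation}\label{eq:main}
\Phi(K_1,\dots,K_m)=\bigcup_{(a_1,b_1,\dots,a_m,b_m)\in M}\ \sum_{i=1}^m\bigl(a_iK_i+b_i(-K_i)\bigr)
\end{equation}
for all $K_1,\dots,K_m\in\calS$.
\end{theorem}

The operators \eqref{eq:Wannerer} correspond to the rectangles $[a_1,a_1+a_3]\times[a_2,a_2+a_4]$. By Theorem \ref{thm:main}, every continuous $GL(n)$ covariant operation is increasing with respect to inclusion, subadditive and Lipschitz continuous. This is false for $n=1$, as the midpoint of an interval shows.

We can now say exactly which sets occur in Theorem \ref{thm:GHW}. Put
$$C=\{(-s,-s,-t,-t):s,t\geq0\}.$$

\begin{corollary}\label{cor:M}
Let $M\subset\RR^4$ be nonempty, closed and convex. Then \eqref{eq:GHW} defines an operation on $\calK^n$ if and only if $\cl(M+C)=M_0+C$ for some compact convex set $M_0\subset[0,\infty)^4$. Two such sets $M$ and $M'$ define the same operation if and only if $\cl(M+C)=\cl(M'+C)$.
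\end{corollary}

The proof develops an idea from \cite[Section 3]{Wannerer}. There, a passage to singular linear maps reduces the operator to its values on segments, a step also used in \cite{GHW}. The signs in \eqref{eq:Wannerer} are then forced by the subadditivity of the support functions of the images of a segment and a triangle. We replace these two test bodies by a family which forces monotonicity and does not need the valuation property.

As a first application we consider associative operations. Write $s_+=\max\{s,0\}$. For $1\leq p\leq\infty$, $0\leq q\leq\infty$ and $s,t\in\RR$, put
\begin{equation}\label{eq:circ}
s\circ_{p,q}t=\begin{cases}(s_+^p+t_+^p)^{1/p}&\text{if }\max\{s,t\}\geq0,\\ -(|s|^{-q}+|t|^{-q})^{-1/q}&\text{if }\max\{s,t\}<0.\end{cases}
\end{equation}
The first line is read as $\max\{s,t\}$ if $p=\infty$. The second line is read as $0$ if $q=0$ and as $\max\{s,t\}$ if $q=\infty$. We shall see that
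$$h(K+_{p,q}L,u)=h(K,u)\circ_{p,q}h(L,u)$$
defines a convex body for all $K,L\in\calK^n$. On $\calK^n_0$ this is $L_p$ addition, whatever the value of $q$. The case $q=0$ is the extension of $L_p$ addition given in \cite{GHW}. For $p>1$, the case $q=\infty$ is the convex hull of the extension of Lutwak, Yang and Zhang \cite{LYZ}. The intermediate additions appear to be new.

\begin{theorem}\label{thm:assoc}
Let $*$ be a binary operation on $\calK^n$. Suppose that for at least one $K\in\calK_0^n$ with nonempty interior, the origin is not an interior point of $K*K$. Then $*$ is continuous, $GL(n)$ covariant and associative if and only if it is one of the operations
$$(K,L)\mapsto\{0\},\quad K,\quad L,\quad K_o,\quad L_o,\quad K+L,\quad K+_{p,q}L,$$
where $1\leq p\leq\infty$ and $0\leq q\leq\infty$.
\end{theorem}

Every extension of $L_p$ addition satisfies the hypothesis on $K*K$. Thus the continuous, $GL(n)$ covariant and associative extensions of $L_p$ addition to $\calK^n$ are precisely the additions $+_{p,q}$ and, if $p=1$, Minkowski addition.

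The hypothesis cannot be dropped. Call a continuous $GL(n)$ covariant map $\Psi:\calK^n\to\calK^n$ a \emph{symmetrization} if its values are origin-symmetric and it fixes all origin-symmetric bodies. By Theorem \ref{thm:main}, these maps come from the compact convex sets $M\subset[0,\infty)^2$ which are symmetric in the diagonal and satisfy $\max_M(a+b)=1$. For each of them the $L_p$ sum of $\Psi K$ and $\Psi L$ is an associative operation. We do not classify all associative operations that violate the hypothesis.

Following \cite{GHW}, we say that $*$ has \emph{polynomial volume} if $\vol_n(rK*sL)$ is a polynomial in $r,s\geq0$ for all $K$ and $L$. This property was studied in \cite{GHW} for origin-symmetric sets, where together with associativity it singles out Minkowski addition among the nontrivial continuous covariant operations. For arbitrary sets there are more solutions. Let $\calC$ consist of the identity and the maps $K\mapsto\conv(K\cup(-\kappa K))$, $0\leq\kappa<1$, and put
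$$S_tK=\tfrac{1-t}2\bigl(K+(-K)\bigr)+t\conv(K\cup(-K)),\qquad0\leq t\leq1.$$

\begin{theorem}\label{thm:poly}
A continuous $GL(n)$ covariant operation $*$ on $\calK^n$ has polynomial volume if and only if
\begin{equation}\label{eq:split}
K*L=(K*\{0\})+(\{0\}*L)
\end{equation}
for all $K,L\in\calK^n$. It has polynomial volume and is associative if and only if it is one of the operations
$$(K,L)\mapsto\{0\},\quad\Psi K,\quad\Psi L,\quad\Psi K+\Psi L,\quad\Gamma K+S_t\Gamma L,\quad S_t\Gamma K+\Gamma L,$$
where $\Psi$ is a symmetrization or an element of $\calC$, $\Gamma\in\calC$, and $0\leq t\leq1$.
\end{theorem}

Finally, denote by $K^\star$ the centered Euclidean ball with the same volume as $K$. The Brunn--Minkowski inequality states that $\vol_n(K+L)\geq\vol_n(K^\star+L^\star)$; versions for $M$-addition can be found in \cite{GHW2}. By Theorem \ref{thm:main}, it follows from continuity and covariance alone.

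\begin{corollary}\label{cor:BM}
If $\Phi$ is a continuous $GL(n)$ covariant operation on $\calK^n$, then
$$\vol_n(\Phi(K_1,\dots,K_m))\geq\vol_n(\Phi(K_1^\star,\dots,K_m^\star))$$
for all $K_1,\dots,K_m\in\calK^n$.
\end{corollary}

\section{Auxiliary results}

In this section we reduce an operation to a real valued function and show that this function is a maximum of positive linear functionals. The argument applies just as well to operations with values in $(\RR^n)^k$, so we give it in that generality. The case $k=1$ suffices for the results of the introduction. For the standard facts on convex bodies used below, see \cite{Schneider}.

We identify $(\RR^n)^k$ with the space $\RR^{n\times k}$ of matrices, with inner product $\operatorname{tr}(X^tU)$, and write $\calK(\RR^{n\times k})$ for its convex bodies. Linear maps of $\RR^n$ act by multiplication from the left, so that $h(\phi Z,U)=h(Z,\phi^tU)$ for $Z\in\calK(\RR^{n\times k})$.

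Let either $\calS_j=\calK^j$ for all $j$ or $\calS_j=\calK_0^j$ for all $j$. Boldface letters denote $m$-tuples of convex bodies. Sums, linear images and inclusions of tuples are understood componentwise.

\begin{definition}
A function $F:\calS_k^m\to\RR$ is \emph{admissible} if it is lower semicontinuous and $U\mapsto F(U^t\bK)$ is sublinear on $\RR^{n\times k}$ for every $\bK\in\calS_n^m$.
\end{definition}

The first lemma is the reduction used in \cite{GHW} and \cite{Wannerer}.

\begin{lemma}\label{lem:proj}
Let $k<n$. Suppose $\Phi:\calS_n^m\to\calK(\RR^{n\times k})$ is continuous and $\Phi(\phi\bK)=\phi\Phi\bK$ whenever $\det\phi>0$. Then there is an admissible function $F$ such that
\begin{equation}\label{eq:F}
h(\Phi\bK,U)=F(U^t\bK)
\end{equation}
for all $\bK\in\calS_n^m$ and $U\in\RR^{n\times k}$.
\end{lemma}
\begin{proof}
Every singular matrix $\psi$ is a limit of matrices with positive determinant. Hence $\Phi(\psi\bK)=\psi\Phi\bK$ by continuity. Let $E\in\RR^{n\times k}$ have the columns $e_1,\dots,e_k$, and put $F(\bA)=h(\Phi(E\bA),E)$. The matrix $\psi=EU^t$ is singular and $\psi^tE=U$. Therefore
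$$h(\Phi\bK,U)=h(\psi\Phi\bK,E)=h(\Phi(EU^t\bK),E)=F(U^t\bK).$$
The function $F$ is continuous, and it is admissible since support functions are sublinear.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:test}
Let $n\geq2k$ and let $F$ be admissible. Then the following holds for all $\bA,\bB\in\calS_k^m$.
\begin{itemize}
\item[(i)] $F(\lambda\bA)=\lambda F(\bA)$ for $\lambda\geq0$, and $F(\bA+\bB)\leq F(\bA)+F(\bB)$.
\item[(ii)] If $\bA\subset\bB$, then $F(\bA)\leq F(\bB)$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard $\RR^k\times\RR^k$ as a coordinate subspace of $\RR^n$, and let $U_1^t,U_2^t:\RR^n\to\RR^k$ be the coordinate projections onto its two factors. For every $\bK\in\calS_n^m$,
\begin{equation}\label{eq:sub}
F((U_1+U_2)^t\bK)\leq F(U_1^t\bK)+F(U_2^t\bK).
\end{equation}
Choose first $K_i=A_i\times B_i$. Then \eqref{eq:sub} is the inequality in (i), and the homogeneity of $U\mapsto F(U^t\bK)$ along the ray through $U_1$ gives the rest of (i).

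To prove (ii), let $\bA\subset\bB$ and choose
\begin{equation}\label{eq:testbody}
K_i=\conv\bigl((A_i\times B_i)\cup(B_i\times A_i)\bigr)\in\calS_n.
\end{equation}
Then
$$U_1^tK_i=U_2^tK_i=B_i\qquad\text{and}\qquad(U_1+U_2)^tK_i=A_i+B_i.$$
By \eqref{eq:sub} and (i),
\begin{equation}\label{eq:half}
F\bigl(\tfrac12\bA+\tfrac12\bB\bigr)\leq F(\bB).
\end{equation}
Put $\bB_j=(1-2^{-j})\bA+2^{-j}\bB$ for $j\geq0$. We have $\bA\subset\bB_j$ and $\bB_{j+1}=\frac12\bA+\frac12\bB_j$. Applying \eqref{eq:half} to $\bA$ and $\bB_j$ gives $F(\bB_{j+1})\leq F(\bB_j)$. Since $\bB_j\to\bA$ and $F$ is lower semicontinuous,
$$F(\bA)\leq\liminf_{j\to\infty}F(\bB_j)\leq F(\bB).\qedhere$$
\end{proof}

We remark that for $A_i=\{1\}$ and $B_i=[0,1]$ the body \eqref{eq:testbody} is the triangle with vertices $e_1$, $e_2$, $e_1+e_2$ used in \cite{Wannerer}.

In the following, a measure is a finite nonnegative Borel measure on $S^{k-1}$.

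\begin{proposition}\label{prop:rep}
Let $n\geq2k$ and let $F$ be admissible. Then there is a nonempty, convex, weak* compact set $\calM$ of $m$-tuples of measures such that
$$F(\bA)=\max_{(\mu_1,\dots,\mu_m)\in\calM}\ \sum_{i=1}^m\int_{S^{k-1}}h(A_i,\theta)\,d\mu_i(\theta)$$
for every $\bA\in\calS_k^m$.
\end{proposition}
\begin{proof}
For $f=(f_1,\dots,f_m)\in C(S^{k-1})^m$ define
$$G(f)=\inf\{F(\bA):\bA\in\calS_k^m,\ h(A_i,\cdot)\geq f_i\text{ for all }i\}.$$
Let $\bB$ be the tuple of unit balls and suppose $|f_i|\leq\lambda$ for all $i$. Then $\lambda\bB$ competes in the infimum, so $G(f)\leq\lambda F(\bB)$. If $\bA$ is any competitor, then all components of $\bA+\lambda\bB$ contain the origin. By Lemma \ref{lem:test},
$$0=F(\{0\},\dots,\{0\})\leq F(\bA+\lambda\bB)\leq F(\bA)+\lambda F(\bB).$$
Thus $|G(f)|\leq\lambda F(\bB)$.

The function $G$ is increasing by definition and sublinear by Lemma \ref{lem:test}(i). By Lemma \ref{lem:test}(ii), its value at $(h(A_1,\cdot),\dots,h(A_m,\cdot))$ is $F(\bA)$.

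Let $\calM$ be the set of linear functionals $\Lambda\leq G$. It is convex, bounded and weak* closed, hence weak* compact. By the Hahn--Banach theorem, $G(f)=\max_{\Lambda\in\calM}\Lambda(f)$. If $\Lambda\in\calM$ and $f\geq0$, then $\Lambda(-f)\leq G(-f)\leq G(0)=0$. So $\Lambda$ is positive, and by the Riesz representation theorem it is an $m$-tuple of measures.
\end{proof}

\section{Proof of the main result}

In this section we prove a stronger form of Theorem \ref{thm:main}. For a measure $\mu$ and $K\in\calK^n$, define $D_\mu K\in\calK(\RR^{n\times k})$ by
$$h(D_\mu K,U)=\int_{S^{k-1}}h(K,U\theta)\,d\mu(\theta).$$
Schneider's higher order difference body \cite{Schneider70} is of this form: it is the set of all $(y-y_1,\dots,y-y_k)$ with $y,y_1,\dots,y_k\in K$, and the corresponding measure has $k+1$ atoms.

\begin{theorem}\label{thm:higher}
Let $n\geq2k$. A map $\Phi:\calS_n^m\to\calK(\RR^{n\times k})$ is continuous and satisfies $\Phi(\phi\bK)=\phi\Phi\bK$ whenever $\det\phi>0$ if and only if there is a nonempty, convex, weak* compact set $\calM$ of $m$-tuples of measures such that
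\begin{equation}\label{eq:higher}
\Phi\bK=\bigcup_{(\mu_1,\dots,\mu_m)\in\calM}\bigl(D_{\mu_1}K_1+\dots+D_{\mu_m}K_m\bigr)
\end{equation}
for every $\bK\in\calS_n^m$. In this case $\Phi$ commutes with all linear maps of $\RR^n$.
\end{theorem}
\begin{proof}
Let $\calM$ be such a set. The map $\mu\mapsto D_\mu K$ takes convex combinations of measures to the corresponding Minkowski combinations, so the union in \eqref{eq:higher} is convex. This map is also weak* continuous, because pointwise convergence of support functions implies convergence in the Hausdorff metric. Hence the union is compact. Its support function is
\begin{equation}\label{eq:supp}
U\mapsto\max_{(\mu_1,\dots,\mu_m)\in\calM}\ \sum_{i=1}^m\int_{S^{k-1}}h(K_i,U\theta)\,d\mu_i(\theta).
\end{equation}
The total masses of the measures in $\calM$ are bounded, so the union is Lipschitz continuous in $\bK$. Since $h(\phi K_i,U\theta)=h(K_i,\phi^tU\theta)$, it commutes with every linear map $\phi$.

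Conversely, suppose $\Phi$ is continuous and commutes with all $\phi$ of positive determinant. Let $F$ be given by Lemma \ref{lem:proj} and $\calM$ by Proposition \ref{prop:rep}. As $h(U^tK_i,\theta)=h(K_i,U\theta)$, equation \eqref{eq:F} shows that $\Phi\bK$ has the support function \eqref{eq:supp}.
\end{proof}

For $k=1$ a measure has the form $\mu=a\delta_1+b\delta_{-1}$ with $a,b\geq0$, and $D_\mu K=aK+b(-K)$. Thus Theorem \ref{thm:main} is contained in Theorem \ref{thm:higher}. We record that, for $m=2$, formula \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:binary}
h(K*L,u)=\max_{(a,b,c,d)\in M}\bigl(a\,h(K,u)+b\,h(K,-u)+c\,h(L,u)+d\,h(L,-u)\bigr).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:M}]
The vectors at which $h(M,\cdot)$ is evaluated in \eqref{eq:GHW} fill the cone
$$D=\{z\in\RR^4:z_1+z_2\geq0,\ z_3+z_4\geq0\}.$$
The function $h(C,\cdot)$ is $0$ on $D$ and $\infty$ elsewhere. Hence the support functions of $M$ and $M'$ agree on $D$ if and only if $\cl(M+C)=\cl(M'+C)$. This proves the second assertion. Together with \eqref{eq:binary}, it also shows that the condition in the first assertion is sufficient.

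Suppose now that \eqref{eq:GHW} defines an operation. For intervals $A,B\in\calK^1$ put
\begin{equation}\label{eq:FM}
F_M(A,B)=h\bigl(M,(h(A,1),h(A,-1),h(B,1),h(B,-1))\bigr).
\end{equation}
This function is finite by assumption. It is lower semicontinuous, being a supremum of continuous functions, and $F_M(u^tK,u^tL)=h(K*L,u)$ is sublinear in $u$. By Proposition \ref{prop:rep}, $h(M,\cdot)=h(M_0,\cdot)$ on $D$ for some compact convex $M_0\subset[0,\infty)^4$. Since $M_0+C$ is closed, $\cl(M+C)=M_0+C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
Let $r_i$ be the radius of $K_i^\star$. By \eqref{eq:main}, $\Phi(K_1^\star,\dots,K_m^\star)$ is a ball of radius $\max_M\sum_i(a_i+b_i)r_i$. Fix a point of $M$ where the maximum is attained. Then $\Phi(K_1,\dots,K_m)$ contains $\sum_i(a_iK_i+b_i(-K_i))$, and the Brunn--Minkowski inequality gives
$$\vol_n(\Phi(K_1,\dots,K_m))^{1/n}\geq\sum_{i=1}^m(a_i+b_i)\vol_n(K_i)^{1/n}=\vol_n(\Phi(K_1^\star,\dots,K_m^\star))^{1/n}.\qedhere$$
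\end{proof}

\section{Proof of the result on associative operations}

In this section we prove Theorem \ref{thm:assoc}. As in \cite{GHW}, we use the following result of Pearson \cite{Pearson}.

\begin{lemma}\label{lem:Pearson}
Suppose $f:[0,\infty)^2\to[0,\infty)$ is continuous, positively homogeneous of degree $1$, and satisfies $f(f(r,s),t)=f(r,f(s,t))$ for all $r,s,t\geq0$. Then $f(s,t)$ is one of the functions
$$0,\qquad s,\qquad t,\qquad(s^p+t^p)^{1/p},\quad p\in[-\infty,\infty]\setminus\{0\}.$$
Here $p=\infty$ and $p=-\infty$ stand for the maximum and the minimum, and for $p<0$ the value is $0$ if $st=0$.
\end{lemma}

We first check that the additions $+_{p,q}$ exist.

\begin{lemma}\label{lem:pq}
For $1\leq p\leq\infty$ and $0\leq q\leq\infty$, the operation $+_{p,q}$ is well defined, continuous, $GL(n)$ covariant and associative.
\end{lemma}
\begin{proof}
Let $N\subset[0,1]^2$ be the convex hull of $(1,0)$, $(0,1)$ and the points
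$$((1-\lambda)^\gamma,\lambda^\gamma),\qquad0<\lambda<1,\quad\gamma\in\{1-1/p,\,1+1/q\},$$
where $\gamma=\infty$ gives the origin. The set $N$ is compact. We claim that $h(N,(s,t))=s\circ_{p,q}t$.

If $s,t\geq0$, then only the smaller value of $\gamma$ matters, and the claim follows from H\"older's inequality and its equality case. If $s$ and $t$ have opposite signs, then the maximum over $N$ is attained at $(1,0)$ or $(0,1)$. If $s,t<0$, then only the larger value of $\gamma$ matters. For $0<q<\infty$ the convex function
$$\lambda\mapsto(1-\lambda)^{1+1/q}|s|+\lambda^{1+1/q}|t|$$
has its minimum $(|s|^{-q}+|t|^{-q})^{-1/q}$ at $\lambda=|t|^{-q}/(|s|^{-q}+|t|^{-q})$. The cases $q=0$ and $q=\infty$ are immediate. This proves the claim, so $+_{p,q}$ is the operation \eqref{eq:binary} with $M=\{(a,0,c,0):(a,c)\in N\}$.

It remains to show that $\circ_{p,q}$ is associative. The positive part of $s\circ_{p,q}t$ is always $(s_+^p+t_+^p)^{1/p}$, which settles the case $q=0$. If $q>0$, then $s\circ_{p,q}t<0$ precisely when $s,t<0$. So for either bracketing, the product of $s_1,s_2,s_3$ equals $-(\sum_i|s_i|^{-q})^{-1/q}$ if all $s_i$ are negative, and $(\sum_i(s_i)_+^p)^{1/p}$ otherwise.
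\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
By Lemma \ref{lem:pq}, the listed operations have the required properties. Conversely, let $*$ be continuous, covariant and associative, and let $M$ be as in \eqref{eq:binary}.

We first show that $b=d=0$ on $M$. Let $K$ be the body from the hypothesis. There is $u\neq0$ with $h(K*K,u)\leq0$. The numbers $h(K,u)$ and $h(K,-u)$ are nonnegative and not both zero. By \eqref{eq:binary}, either $b=d=0$ on $M$ or $a=c=0$ on $M$. In the second case, put $I=[0,e_1]$ and $\beta=\max_Mb$. Then
$$\beta^2I=(I*\{0\})*\{0\}=I*(\{0\}*\{0\})=-\beta I.$$
Hence $\beta=0$, and in the same way $d=0$ on $M$.

We may therefore regard $M$ as a set of pairs $(a,c)$. With $s\circ t=h(M,(s,t))$ we have
$$h(K*L,u)=h(K,u)\circ h(L,u),$$
so $\circ$ is an associative operation on $\RR$. Lemma \ref{lem:Pearson} applies to both of the functions
$$f(s,t)=s\circ t\qquad\text{and}\qquad g(s,t)=-\bigl((-s)\circ(-t)\bigr),\qquad s,t\geq0.$$
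The projections of $M$ onto the two axes are
$$[a_0,a_1]=[g(1,0),f(1,0)]\qquad\text{and}\qquad[c_0,c_1]=[g(0,1),f(0,1)].$$
In particular, $a_0,a_1,c_0,c_1\in\{0,1\}$.

If $c_1=0$, then $M=[a_0,a_1]\times\{0\}$ and $K*L$ is $\{0\}$, $K_o$ or $K$. If $a_1=0$, we obtain $\{0\}$, $L_o$ or $L$. So assume $a_1=c_1=1$. Then $f(s,t)=(s^p+t^p)^{1/p}$ with $p>0$, and $p\geq1$ because $f$ is convex.

If $a_0=1$, then $M=\{1\}\times[c_0,1]$, so $s\circ t$ is $s+t$ or $s+t_+$. The second function is not associative, since it gives $(0\circ(-1))\circ1=1$ and $0\circ((-1)\circ1)=0$. Thus $*$ is Minkowski addition. The same follows if $c_0=1$.

Finally, let $a_0=c_0=0$. Then $s\circ0=0\circ s=s_+$ for all $s\in\RR$. For $s\geq0\geq t$, associativity yields
$$s\circ t=(s\circ0)\circ t=s\circ(0\circ t)=s\circ0=s,$$
and similarly $t\circ s=s$. Since $g(1,0)=g(0,1)=0$, Lemma \ref{lem:Pearson} shows that $g=0$ or $g(s,t)=(s^{-q}+t^{-q})^{-1/q}$ with $0<q\leq\infty$. Hence $\circ$ is one of the operations \eqref{eq:circ}.
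\end{proof}

\section{Proof of the result on polynomial volume}

In this section we prove Theorem \ref{thm:poly}. Formula \eqref{eq:main} makes sense in every dimension and commutes with linear functionals. Consequently, an identity between operations of this type holds on $\calK^n$ if and only if it holds for intervals in $\RR$.

\begin{proposition}\label{prop:split}
A continuous $GL(n)$ covariant operation $*$ on $\calK^n$ has polynomial volume if and only if it satisfies \eqref{eq:split}.
\end{proposition}
\begin{proof}
If \eqref{eq:split} holds, then $rK*sL=r(K*\{0\})+s(\{0\}*L)$. Its volume is a polynomial by Minkowski's theorem on mixed volumes.

Conversely, suppose $*$ has polynomial volume. Let $M$ be as in \eqref{eq:binary} and put $\alpha=\max_M(a+b)$. If $\alpha=0$, then $K*L$ does not depend on $K$ and \eqref{eq:split} is clear. Let $\alpha>0$. For $0\leq\tau\leq\alpha$ put
$$M_\tau=\{(a,b,c,d)\in M:a+b\geq\tau\}.$$
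Fix intervals $A$ and $B$, and consider $K=A\times[-1,1]^{n-1}$ and $L=B\times\{0\}$. By \eqref{eq:main}, $rK*sL$ is the union over $M$ of the boxes
$$\bigl(arA+br(-A)+csB+ds(-B)\bigr)\times(a+b)r[-1,1]^{n-1}.$$
Let $r>0$ and let $y\in\RR^{n-1}$ have maximum norm $r\tau$. The line $\RR\times\{y\}$ misses $rK*sL$ if $\tau>\alpha$. Otherwise it meets $rK*sL$ in a segment whose length is, in the notation of \eqref{eq:FM},
$$\ell_\tau(r,s)=F_{M_\tau}(rA,sB)+F_{M_\tau}(-rA,-sB).$$
By Fubini's theorem,
$$\vol_n(rK*sL)=(n-1)(2r)^{n-1}w(r,s),\qquad w(r,s)=\int_0^\alpha\ell_\tau(r,s)\,\tau^{n-2}\,d\tau.$$

The function $w$ is continuous on $[0,\infty)^2$ and homogeneous of degree $1$. The volume is thus a homogeneous polynomial of degree $n$, and for $s=1$ it is $O(r^{n-1})$ as $r\to0$. It is therefore divisible by $r^{n-1}$, which means that $w$ is linear.

Each $\ell_\tau$ is sublinear, so $\ell_\tau(1,0)+\ell_\tau(0,1)-\ell_\tau(1,1)\geq0$. As $w$ is linear, equality holds for almost every $\tau$. If $z\in M_\alpha$, then $M_\tau$ contains $(1-\tau/\alpha)M+(\tau/\alpha)z$. Hence $M_\tau\to M$ as $\tau\to0$, and equality holds also for $\tau=0$. Both summands of $\ell_0$ are sublinear, so
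$$F_M(A,B)=F_M(A,\{0\})+F_M(\{0\},B).$$
Since $A$ and $B$ were arbitrary, this is \eqref{eq:split}.
\end{proof}

Next we determine the idempotent operations with one argument.

\begin{lemma}\label{lem:idem}
Suppose $\Psi:\calK^n\to\calK^n$ is continuous, $GL(n)$ covariant and satisfies $\Psi^2=\Psi$. Then $\Psi$ is the constant map $\{0\}$, a symmetrization, or an element of $\calC$.
\end{lemma}
\begin{proof}
Identify the interval $[-t,s]$ with the pair $(s,t)$, where $s+t\geq0$. By Theorem \ref{thm:main}, $\Psi$ acts on intervals by
$$\Psi(s,t)=(f(s,t),f(t,s)),$$
where $f$ is the support function of a compact convex set $N\subset[0,\infty)^2$. In particular, $f$ is increasing in both variables. From $\Psi^2=\Psi$ we get $f(1,1)\in\{0,1\}$. If $f(1,1)=0$, then $N=\{0\}$.

Suppose $f(1,1)=1$. Then $\Psi$ fixes the origin-symmetric intervals. If it is not a symmetrization, it also fixes some other interval, which after reflecting and scaling is $(1,t)$ with $-1\leq t<1$. Let $\kappa$ be the smallest such $t$. Since $a+b\leq1$ on $N$ and $f(1,\kappa)=1$, we have $(1,0)\in N$. Hence $f(s,t)\geq s$.

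Let $-1\leq t\leq1$. By monotonicity $f(1,t)=1$. The interval $\Psi(1,t)=(1,f(t,1))$ is fixed by $\Psi$, so $f(t,1)\geq\kappa$. Thus $f(t,1)\geq\max\{t,\kappa\}$. The reverse inequality follows from $f(\kappa,1)=\kappa$ and $f(1,1)=1$, by monotonicity if $t\leq\kappa$ and by convexity if $t\geq\kappa$. We conclude that
$$\Psi(1,t)=(1,\max\{t,\kappa\}),\qquad-1\leq t\leq1,$$
and these values determine $\Psi$.

If $\kappa=-1$, then $\Psi$ is the identity. If $0\leq\kappa<1$, then $\Psi K=\conv(K\cup(-\kappa K))$. The case $-1<\kappa<0$ contradicts monotonicity, because it gives $f(-1,2)=\max\{-1,2\kappa\}<\kappa=f(-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The first assertion is Proposition \ref{prop:split}. It remains to decide when $K*L=PK+QL$ is associative, where $PK=K*\{0\}$ and $QL=\{0\}*L$. We work with intervals. Setting the last or the first of three arguments equal to $\{0\}$, we see that associativity implies
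\begin{align}
P(PA+QB)&=PA+QPB,\label{eq:E1}\\
Q(PA+QB)&=PQA+QB.\label{eq:E2}
\end{align}
These equations contain $P^2=P$, $Q^2=Q$ and $PQ=QP$, and conversely they imply associativity.

The map $A\mapsto\conv(A\cup(-\kappa A))$ fixes $x+[-\rho,\rho]$ if and only if $(1+\kappa)|x|\leq(1-\kappa)\rho$. So for each element of $\calC$, the fixed intervals are closed under addition and include $A+[-R,R]$ for every $A$ and all large $R$. Moreover,
$$S_t(x+[-\rho,\rho])=[-\rho-t|x|,\rho+t|x|].$$
From these facts, \eqref{eq:E1} and \eqref{eq:E2} follow directly for all listed operations.

Conversely, suppose \eqref{eq:E1} and \eqref{eq:E2} hold. If $P$ or $Q$ is the constant map $\{0\}$, then Lemma \ref{lem:idem} gives one of the first three operations. If both are symmetrizations, then $Q=PQ=QP=P$. If both belong to $\calC$, then \eqref{eq:E1} with $A=[-R,R]$ and $R$ large yields $Q=QP$. Likewise \eqref{eq:E2} yields $P=PQ$, so again $P=Q$.

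By Lemma \ref{lem:idem}, and after exchanging the two arguments if necessary, we are left with the case that $P\in\calC$ and $Q$ is a symmetrization. Then $Q=PQ=QP$. Let $\nu(x,\rho)$ be the half-length of $Q(x+[-\rho,\rho])$. If $x+[-\rho,\rho]$ is fixed by $P$, then \eqref{eq:E2} with $B=[-R,R]$ gives
$$\nu(x,\rho+R)=\nu(x,\rho)+R,\qquad R\geq0.$$
Hence on these intervals $\nu(x,\rho)-\rho$ depends only on $x$. It is even and positively homogeneous in $x$, so it equals $t|x|$ for a constant $t$. Subadditivity gives $2\rho\leq\nu(x,\rho)+\nu(-x,\rho)$, and monotonicity gives $\nu(x,\rho)\leq\rho+|x|$. Thus $0\leq t\leq1$ and $Q=QP=S_tP$, which completes the proof.
\end{proof}

\end{document}
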